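\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Adm}{\operatorname{Adm}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\pf}{\noindent\textbf{Proof:} }
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title{Superrigidity and Representation Stability\\ over Rings of Finite Stable Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Harman showed that finitely generated, pointwise finite dimensional complex $VIC(\Z)$-modules are built from tensor products of algebraic modules and $VIC(\Z/\ell\Z)$-modules. We extend this to every ring of finite stable rank and to every characteristic, assuming finite dimensionality in a single degree. We also prove Noetherianity over all Noetherian coefficient rings and multiplicity stability in characteristic zero, settling two of his conjectures. The theorem fails without the stable rank hypothesis, but its version for $GL_\infty(R)$ holds for every ring $R$.
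\end{abstract}

\section{Introduction}

By the superrigidity theorem of Bass, Milnor, and Serre \cite{BMS}, the finite dimensional complex representations of $SL_n(\Z)$ for $n\ge3$ come from two sources. Each irreducible one is the tensor product of an algebraic representation with a representation of some $SL_n(\Z/\ell\Z)$.

Harman \cite{Har} proved a version of this which is uniform in $n$. It concerns $VIC(\Z)$-modules, which are compatible sequences $V_n$ of representations of $GL_n(\Z)$. If such a module over $\C$ is finitely generated and every $V_n$ is finite dimensional, his main theorem gives, in large degrees, a finite filtration with quotients $V_n(\lambda^+,\lambda^-)\otimes M_n$. Here $V_n(\lambda^+,\lambda^-)$ is the irreducible algebraic representation attached to a fixed bipartition, and $M$ is a finitely generated $VIC(\Z/\ell\Z)$-module.

That proof uses superrigidity, the congruence subgroup property, and semisimplicity, none of which is available for general rings and coefficients. The theorem also stops short of multiplicity stability, for want of a labeling of the irreducible representations of $GL_n(\Z/\ell\Z)$. The other results closest to ours are the following.

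\begin{enumerate}
\item Putman and Sam \cite{PS1,PS2} proved Noetherianity for $VIC(R)$-modules when $R$ is finite. Multiplicity stability in characteristic zero is due to Gan and Watterlond \cite{GW} when $R$ is a finite field, and to Patzt \cite{Patzt} for pointwise algebraic modules.

\item Djament, Touz\'e, and Vespa \cite{DTV} proved tensor decompositions for finite length functors with finite dimensional values on an additive category. Djament and Touz\'e \cite{DT} study finitely generated functors with finitely generated values on projective $R$-modules. These functors must be defined on all linear maps, which excludes even the $VIC$-module $\mathfrak{gl}_n$.
\end{enumerate}

Our main result applies to every ring of finite stable rank, commutative or not. This includes fields, rings of integers, finitely generated commutative rings, and integral group rings of finite groups.

\head{Theorem \ref{main}} \emph{Let $R$ have finite stable rank and let $k$ be an algebraically closed field. Let $V$ be a $VIC(R)$-module over $k$ generated in degrees $\le d$, with $V_{d+1}$ finite dimensional.}
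\begin{enumerate}
\item \emph{There are an ideal $I\subseteq R$ of finite index and a filtration $V\supseteq V^1\supseteq\dots\supseteq V^t=0$, with $(V/V^1)_n=0$ for $n\gg0$, such that}
$$V^i/V^{i+1}\cong L^i\otimes M^i$$
\emph{as $VIC(R)$-modules, where $L^i$ is irreducible algebraic and $M^i$ is a finitely generated $VIC(R/I)$-module.}
\item \emph{In characteristic zero each $L^i$ can be taken of the form $L(\lambda)$. For $n\gg0$ the composition factors of $V_n$ are representations $L_n(\lambda)\otimes W_n(C,\pi)$, whose labels $(\lambda,C,\pi)$ and multiplicities do not depend on $n$.}
\end{enumerate}

\noindent\textbf{Remark:} In a label, $\lambda$ assigns bipartitions to finitely many irreducible finite dimensional representations of $R$, $C$ is a finite right $R$-module, and $\pi$ is an irreducible representation of $\Aut(C)$. For $R=\Z$ we have $L_n(\lambda)=V_n(\lambda^+,\lambda^-)$.

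\medskip

Behind this is a finiteness theorem for arbitrary Noetherian coefficients.

\head{Theorem \ref{noeth}} \emph{Let $R$ have stable rank at most $r$ and let $k$ be a commutative Noetherian ring. Let $V$ be a $VIC(R)$-module generated in degrees $\le d$, with $V_{d+1}$ finitely generated over $k$. Then $V_n$ is finitely generated over $k$ for $n\ge d+r+1$, and for $n\ge d+r$ if $R$ is commutative. Moreover $V_{\ge d+r+1}$ is Noetherian.}

\medskip

For $R=\Z$ we have $r=2$, so finiteness passes from degree $d+1$ to every higher degree. This answers a question in \cite[\S5.2]{Har}. The two conjectures made there, on general Noetherianity and on multiplicity stability for $VIC(\Z/p^e\Z)$, follow from Theorem \ref{noeth} and Proposition \ref{labels}. The numbers $d+1$ and $d+r$ are best possible, and both theorems fail for some rings of infinite stable rank.

The proofs do not use superrigidity or the congruence subgroup property. The sections are arranged as follows:

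\begin{itemize}
\item Section \ref{depth} finds relations satisfied by transvections in all large degrees at once, and extracts the ideal $I$ from them.
\item Section \ref{vicsect} proves the two theorems above and shows that their hypotheses are sharp.
\item Section \ref{applications} treats $GL_\infty(R)$ for arbitrary $R$, including the Deligne tensor product decomposition asked for in \cite[\S4.1]{Har}. It also extends the filtration for $R=\Z$ to all Noetherian coefficient rings.
\item Section \ref{future} lists what we leave open.
\end{itemize}

\section{Transvections and depth}\label{depth}

Throughout, $R$ is a unital ring, ideals of $R$ are two-sided, $k$ is a commutative Noetherian ring, and $d,r\ge1$. We say \emph{$k$-finite} for finitely generated as a $k$-module.

As in \cite{Har}, a morphism $R^m\to R^n$ in $VIC(R)$ is a pair $f=(A,B)$ of matrices, of sizes $n\times m$ and $m\times n$, with $BA=1$. Composition is $(A',B')(A,B)=(A'A,BB')$. We identify $g\in GL_n(R)$ with $(g,g^{-1})$ and write $\iota$ for the inclusion of the first $m$ coordinates.

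A $VIC(R)$-module is a functor $R^n\mapsto V_n$ to $k$-modules. Its \emph{limit} $V_\infty=\varinjlim V_n$ is a representation of $GL_\infty(R)$, and $V$ is \emph{torsion-free} if the maps $V_n\to V_\infty$ are injective. Two modules \emph{agree in large degrees} if their truncations $V_{\ge N}$ are isomorphic for some $N$. The shift $\Sigma^sV$ is $R^m\mapsto V(R^s\oplus R^m)$. The elementary matrices $E_{ij}(a)$ with $a\in I$ generate subgroups $EL_n(I)\subseteq GL_n(R)$ and $EL(I)\subseteq GL_\infty(R)$.

\subsection{Normal forms for morphisms}

A column is \emph{unimodular} if it has a left inverse. The ring $R$ has \emph{stable rank at most $r$} if, for every $p\ge r$ and every unimodular column $(a_i)_{i\le p+1}$, some column $(a_i+b_ia_{p+1})_{i\le p}$ is unimodular \cite{Bass,Vas}. A unimodular column of length $n>r$ can then be carried to $e_1$ by a number of elementary row operations depending only on $n$. The next two lemmas are forms of classical arguments of Bass and Whitehead.

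\begin{lemma}\label{normal}
Let $R$ have stable rank at most $r$, let $d+r\le s\le n$, and let $f=(A,B):R^d\to R^n$.
\begin{enumerate}
\item There is $g=\left(\begin{smallmatrix}h&*\\0&1\end{smallmatrix}\right)$ with $h\in GL_s(R)$ such that the first $s$ rows of $gA$ form the matrix $\left(\begin{smallmatrix}1_d\\0\end{smallmatrix}\right)$.
\item $f=g\iota$ for a product $g$ of elementary matrices whose number is bounded in terms of $n$.
\end{enumerate}
\end{lemma}

\pf Suppose the first $j<d$ columns have the required form, and let $Y$ be the matrix of their last $n-s$ rows. Split the next column into blocks $(a',a'',a''')$ of lengths $j$, $s-j$, $n-s$. Since $A$ is left invertible, $(a'',a'''-Ya')$ is unimodular. As $s-j>r$, some $a''+Z(a'''-Ya')$ is unimodular. The corresponding row operation is allowed and fixes the first $j$ columns. Now carry the middle block to $e_1$ and clear $a'$. This proves part 1 by induction. For part 2 take $s=n$. We reach $B=(1_d,B')$, and then $\left(\begin{smallmatrix}1_d&B'\\0&1\end{smallmatrix}\right)$ removes $B'$. $\square$

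\medskip

In particular, if $V$ is generated in degrees $\le d$ and $n\ge d+r$, then $V_n$ is spanned by the $GL_n(R)$-translates of $\iota_*V_d$. On $R^s\oplus R^m$ put $U^+(X)=\left(\begin{smallmatrix}1&X\\0&1\end{smallmatrix}\right)$ and $U^-(Y)=\left(\begin{smallmatrix}1&0\\Y&1\end{smallmatrix}\right)$.

\begin{lemma}\label{ulu}
A morphism $f:R^d\to R^s\oplus R^m$ can be written as
$$f=U^+(X_1)\,U^-(Y)\,U^+(X_2)\,\iota f_0,\qquad f_0:R^d\to R^s,$$
in each of the following cases:
\begin{enumerate}
\item $R$ has stable rank at most $r$ and $s\ge d+r$.
\item $R$ is arbitrary, $s=d$, and $f$ factors through the summand $R^m$. In this case $f_0$ is the identity.
\end{enumerate}
\end{lemma}

\pf Write $f=(A,B)$. After applying some $U^+(X)$, the top block $A_0$ of $A$ is left invertible. In case 1 this is Lemma \ref{normal}. In case 2 we have $B=(0,X)$, and this $X$ gives $A_0=1$. A suitable $U^-$ now clears the bottom block of $A$. At this point $B=(B_0,B_1)$ with $B_0A_0=1$, and $U^+(A_0B_1)$ clears $B_1$. $\square$

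\medskip

Applying case 2 both to $f$ and to $\iota$ shows that, over any ring, every morphism $f$ satisfies $\iota f=g\iota$ for some $N$ and some $g\in EL_N(R)$. Therefore
\begin{equation}\label{white}
\parbox{.85\textwidth}{every $EL(R)$-stable $k$-submodule of $V_\infty$ is $GL_\infty(R)$-stable, and its preimages in the $V_n$ form a $VIC(R)$-submodule.}
\end{equation}

\subsection{The action of transvections}

For a column $v$ and a row $\phi$ with $\phi v=0$, put $t_{v,\phi}(a)=1+va\phi$. This is a homomorphism $(R,+)\to GL_n(R)$. We have
$$t_{v+v',\phi}=t_{v,\phi}\,t_{v',\phi}\qquad\text{and}\qquad t_{v,\phi+\phi'}=t_{v,\phi}\,t_{v,\phi'},$$
and in each product the two factors have commuting images. For $f=(A,B)$ put $f_*g=1+A(g-1)B$. Then $(f_*g)f=fg$ and $f_*t_{v,\phi}=t_{Av,\phi B}$.

Let $\Lambda$ be the group algebra of $(R,+)$ over $k$, with basis $[a]$. Call an ideal $J\subseteq\Lambda$ \emph{cofinite} if $\Lambda/J$ is $k$-finite. Fix a module $V$. A \emph{pair} $(t,x)$ consists of a homomorphism $t:(R,+)\to GL_n(R)$ and a vector $x\in V_n$. It is \emph{finite} if $t(\Lambda)x$ is $k$-finite. A family of pairs, in which $n$ may vary, is \emph{bounded} if a single cofinite $J$ satisfies $t(J)x=0$ for all its members. So a pair is finite exactly when it is bounded by itself. We will use the following observations freely.

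\begin{enumerate}
\item Boundedness is preserved by finite unions, by taking linear combinations of the $x$ for fixed $t$, and by replacing $(t,x)$ with $(f_*t,f_*x)$. The last operation includes conjugation.
\item If $t$ is fixed and $x$ ranges over a $t$-stable $k$-finite module, the family is bounded. So is the family of all pairs in which $t$ fixes $x$.
\item If $(t,x)$ is finite, then so is $(a\mapsto t(bac),x)$ for any $b,c\in R$.
\item Let $(t,x)$ and $(t',x)$ range over a bounded family, with $t$ and $t'$ having commuting images. Then the pairs $(tt',x)$ are bounded. Indeed they are killed by the kernel of $\Lambda\to\Lambda/J\otimes\Lambda/J$, $[a]\mapsto[a]\otimes[a]$.
\end{enumerate}

Call $t_{v,\phi}$ \emph{basic} if $v$ or $\phi$ has an entry equal to $1$.

\begin{lemma}\label{basic}
For $n\ge3$, every basic $t_{v,\phi}$ is a product of two commuting conjugates of $E_{12}$.
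\end{lemma}

\pf By symmetry and conjugation we may take $v=e_n$. Then $\phi$ is the sum of $(1,\phi_2-1,0,\dots,0)$ and $(\phi_1-1,1,\phi_3,\dots,\phi_{n-1},0)$. Each of these is in the $GL_{n-1}(R)$-orbit of $e_1^*$. $\square$

\medskip

Say that a column $v$ is \emph{transverse} to $f=(A,B)$ if some row $\psi$ satisfies $\psi A=0$ and $\psi v=1$.

\begin{lemma}\label{transverse}
Suppose $V_{d+1}$ is $k$-finite. Consider the pairs $(t_{v,\phi},x)$ where $x\in f_*V_d$ for some $f:R^d\to R^n$ and $v$ is transverse to $f$. Each of them is finite, and if $d\ge2$ they form a bounded family.
\end{lemma}

\pf Put $\alpha=Bv$ and $w=v-A\alpha$, so that $Bw=0$ and $\psi w=1$. Any row $\chi$ with $\chi A=0$ and $\chi w=1$ gives a morphism
$$f_\chi=\left((A\ \ w),\ \begin{pmatrix}B\\ \chi\end{pmatrix}\right):R^{d+1}\to R^n$$
with $f_\chi\iota=f$. Hence $x\in(f_\chi)_*V_{d+1}$.

Put $\phi'=\phi(AB+w\psi)$ and $\phi''=\phi-\phi'$. Then $\phi'v=0$, $\phi''A=0$, and $\phi''w=0$. We have commuting factorizations
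$$t_{v,\phi}=t_{v,\phi'}\,t_{v,\phi''},\qquad t_{v,\phi''}=t_{w,\phi''}\,t_{A\alpha,\phi''},\qquad t_{A\alpha,\phi''}=t_{A\alpha,\phi''+\psi}\,t_{-A\alpha,\psi}.$$
The factor $t_{w,\phi''}$ fixes $f$, and so fixes $x$. The other three final factors are
$$t_{v,\phi'}=(f_\psi)_*\,t_{(\alpha,1),(\phi A,\phi w)}\qquad\text{and}\qquad t_{\pm A\alpha,\chi}=(f_\chi)_*\,t_{(\pm\alpha,0),e_{d+1}^*},$$
with $\chi=\phi''+\psi$ or $\chi=\psi$. So they come from basic pairs in degree $d+1$. Those pairs are finite because $V_{d+1}$ is $k$-finite, and for $d\ge2$ they are bounded by Lemma \ref{basic}. $\square$

\begin{proposition}\label{uniform}
Let $R$ have stable rank at most $r$, and let $V$ be generated in degrees $\le d$ with $V_{d+1}$ $k$-finite.
\begin{enumerate}
\item $V_n$ is $k$-finite for $n\ge d+r+1$, and for $n\ge d+r$ if $R$ is commutative.
\item There are $s\ge d+r+1$ and a cofinite $J$ such that $t(J)V_n=0$ for all $n\ge s$ and all basic $t$.
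\end{enumerate}
\end{proposition}

\pf For part 1 it suffices to show that all pairs $(E_{ij},x)$ in degree $n$ are finite. For then the translates of a $k$-finite submodule by all elementary matrices span a $k$-finite submodule. By Lemma \ref{normal}, finitely many such steps lead from $\iota_*V_d$ to all of $V_n$.

Let $n\ge d+r+1$. We may take $j=n$ and $x\in f_*V_d$ with $f=(A,B)$. Conjugate by the matrix of Lemma \ref{normal} for the block size $n-1$. It preserves $e_n^*$, so our pair becomes $(t_{v,e_n^*},x)$ with $v_n=0$, and rows $d+1,\dots,n-1$ of $A$ become zero. Any column with an entry $1$ in one of these rows is transverse to $f$. Write $v=v'+e_{n-1}b$ with $v'_{n-1}=1$. Lemma \ref{transverse} applies to $v'$ and $e_{n-1}$, so the pair is finite.

Now let $R$ be commutative and $n=d+r$. By conjugation it suffices to treat $(t_{v,\phi},x)$ where $x\in\iota_*V_d$ and $\phi u=1$ for some column $u$. The copy of $GL_2(R)$ on any two coordinates moves $x$ within a $k$-finite module. Indeed it fixes $x$ if both indices exceed $d$, and otherwise it preserves an image of $V_{d+1}$ containing $x$. Suslin's identity
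$$v=\sum_{i,j}\kappa_{ij}\,v_iu_j,\qquad\kappa_{ij}=e_i\phi_j-e_j\phi_i,$$
reduces us to $v=\kappa_{ij}$. Write $\phi=\phi'+\phi''$, where $\phi'$ is the part of $\phi$ in coordinates $i,j$. Then $t_{v,\phi'}$ lies in one of our copies of $GL_2(R)$, and $t_{v,\phi''}$ is a commuting product of homomorphisms into such copies. So the pair is finite.

For part 2, part 1 lets us replace $d$ by $d+r$, so assume $d\ge2$. Put $s=d+r+2$. For $n\ge s$ the matrix $A$ in the second paragraph has at least two zero rows among the first $n-1$. So $v$ is a sum of two transverse columns with last entry zero. By Lemma \ref{transverse} the pairs $(E_{ij},x)$ in all degrees $n\ge s$ form one bounded family. Now apply Lemma \ref{basic}. $\square$

\head{Remark:} Relations for transvections are also combined with bounded generation, to prove finiteness of $Sp_{2g}(\Z)$-modules, in Gaifullin's work on Torelli groups \cite{Gai}.

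\subsection{Bounding the depth}

The next lemma is our substitute for superrigidity. It produces a subgroup of finite index from nothing more than a cofinite ideal.

\begin{lemma}\label{key}
For every cofinite $J\subseteq\Lambda$ there are an additive subgroup $R_0\subseteq R$ of finite index and an integer $\nu$ with the following property. Let $\cA$ be a commutative $k$-algebra. Let $H$ be a group, under pointwise multiplication, of homomorphisms $(R,+)\to\cA^\times$ which all kill $J$. Then the ideal
$$\fa(R_0)=\big(\chi(a)-1:\ \chi\in H,\ a\in R_0\big)\subseteq\cA$$
satisfies $\fa(R_0)^\nu=0$.
\end{lemma}

\pf By Noetherian induction in $\Lambda/J$ we may assume the lemma for all strictly larger ideals. If the elements $[a]$ have only finitely many images in $\Lambda/J$, take $R_0=\{a:[a]-1\in J\}$ and $\nu=1$.

Otherwise choose $[a_1],\dots,[a_q]$ spanning $\Lambda/J$, and choose $a$ with $[a]-[a_i]\notin J$ for all $i$. Write $[a]\equiv\sum c_i[a_i]\pmod J$ with $c_i\in k$. For $\chi_1,\dots,\chi_q\in H$ the function
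$$h(b)=\prod_{i=1}^q\big(\chi_i(b)-\chi_i(a_i)\big)$$
is an $\cA$-linear combination of elements of $H$. Hence $h(a)=\sum c_ih(a_i)=0$. This says that $\mathfrak b_1\cdots\mathfrak b_q=0$, where $\mathfrak b_i=(\chi(a)-\chi(a_i):\chi\in H)$.

Modulo $\mathfrak b_i$, every element of $H$ kills the strictly larger ideal $J+([a]-[a_i])$. Let $R_i$ and $\nu_i$ be the subgroup and integer for that ideal. Then $\fa(R_i)^{\nu_i}\subseteq\mathfrak b_i$. So we can take $R_0=\bigcap R_i$ and $\nu=\sum\nu_i$, and these do not depend on $\cA$ or $H$. $\square$

\medskip

We need names for the modules this leads to. If $S$ is a $k$-finite left $R\otimes_\Z k$-module, let $\underline S_n=S^n$, with $(A,B)$ acting on columns by $A$. For a right module we use rows and act by $B$. We call these modules \emph{linear}. For an ideal $I$ of finite index let
$$F(I,a,b)_n=k\big[(R/I)^{n\times a}\times(R/I)^{b\times n}\big],$$
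with $(A,B)$ sending $(X,Y)$ to $(AX,YB)$.

A \emph{standard} module is a tensor product of some $F(I,a,b)$ with finitely many linear modules. A module is \emph{tame} if it has a finite filtration whose quotients are subquotients of standard modules. Tame modules are closed under subquotients and extensions, and under tensor products when $k$ is a field.

\begin{proposition}\label{tame}
In the situation of Proposition \ref{uniform}, the shift $\Sigma^sV$ is tame.
\end{proposition}

\pf Let $\cA_m$ be the quotient of the group algebra $k[R^m]$ by the ideal generated by the images of $J$ under all the maps $[a]\mapsto[va]$, $v\in R^m$. It is functorial for all linear maps. It is $k$-finite, being a quotient of $(\Lambda/J)^{\otimes m}$. Define $\cA'_m$ in the same way using rows.

The homomorphisms $a\mapsto 1+vae_j^*$ and $a\mapsto 1+e_ja\phi$ which fill out the columns of $U^-$ and the rows of $U^+$ are basic. So the group algebras of $U^-$ and $U^+$ act on $V_{s+m}$ through $\cA_m^{\otimes s}$ and $(\cA_m')^{\otimes s}$. Hence
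$$[X_1]\otimes[Y]\otimes[X_2]\otimes y\ \longmapsto\ U^+(X_1)U^-(Y)U^+(X_2)\,\iota_*y$$
defines a map
\begin{equation}\label{cover}
(\cA')^{\otimes s}\otimes\cA^{\otimes s}\otimes(\cA')^{\otimes s}\otimes V_s\longrightarrow\Sigma^sV.
\end{equation}
It is a map of $VIC(R)$-modules, since for $h=(A,B)$ we have $(1\oplus h)_*U^+(X)=U^+(XB)$ and $(1\oplus h)_*U^-(Y)=U^-(AY)$. It is onto by Lemma \ref{ulu}. Tensor products are right exact and $V_s$ is $k$-finite, so it is enough to filter $\cA$ and $\cA'$ by quotients of standard modules. By symmetry we only treat $\cA$.

Take $R_0$ and $\nu$ from Lemma \ref{key}. The left ideal generated by $R_0$ has finite index, so it contains an ideal $I$ of finite index. Let $\fa_m\subseteq\cA_m$ be the ideal generated by the $[u]-1$ with $u\in I^{\oplus m}$. Each such $u$ is a sum of columns $va$ with $a\in R_0$. Applying the lemma to the group of homomorphisms $a\mapsto[va]$ gives $\fa_m^\nu=0$ for every $m$.

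The map $u\mapsto[u]-1$ from $I^{\oplus m}$ to $\fa_m/\fa_m^2$ is additive and natural. For $m=1$ its image spans a $k$-finite quotient $S$ of the left $R\otimes k$-module $I\otimes k$. The coordinate inclusions give a natural map $S^m\to\fa_m/\fa_m^2$ whose image generates the target over $\cA_m$. Finally $\cA_m/\fa_m$ is a quotient of $k[(R/I)^m]$. So $\fa^j/\fa^{j+1}$ is a quotient of $F(I,1,0)\otimes\underline S^{\otimes j}$. $\square$

\section{Pointwise finite $VIC(R)$-modules}\label{vicsect}

\subsection{Noetherianity}

We use the Gr\"obner method of Sam and Snowden \cite{SS1} for ordered surjections. The extra ingredient is a way of lifting enough of these surjections to $VIC(\Z)$.

\begin{proposition}\label{grobner}
For any ring $R$, tame modules are Noetherian.
\end{proposition}

\pf It suffices to treat a standard module, and we may restrict it along $VIC(\Z)\to VIC(R)$. A linear module then becomes a quotient of a finite sum of copies of $k^n$ or of its dual. So we may assume that our module is $k[\Theta^n]$ tensored with $j$ factors, each equal to $k^n$ or its dual, where $\Theta=(R/I)^{a+b}$. Let $\ell\ge1$ kill $\Theta$.

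There is a basis of \emph{monomials} $(w;i_1,\dots,i_j)$ with $w\in\Theta^n$ and $i_c\in[n]$. Order them lexicographically, and call the smallest term of a nonzero element its \emph{initial term}. Encode a monomial by the word $\tilde w$ whose $q$th letter is $(w_q,\{c:i_c=q\})$. The alphabet is finite.

Call a surjection $p:[n']\to[n]$ \emph{good} if $\mu(i)=\min p^{-1}(i)$ is increasing and every fiber has size $\equiv1\pmod\ell$. For such a $p$ put
$$Be_q=e_{p(q)},\qquad Ae_i=\sum_{q\in p^{-1}(i)}e_q-\big(|p^{-1}(i)|-1\big)e_{\mu(i)}.$$
Then $BA=1$ over $\Z$, and $A\equiv B^\top\pmod\ell$. So the morphism $f_p=(A,B)$ sends $w$ to $w\circ p$. In each of the other $j$ factors it sends the $i$th basis vector to a combination of those indexed by $p^{-1}(i)$. If this fiber is a single point, the image is exactly the $\mu(i)$th basis vector.

Write $\tilde w\preceq\tilde w'$ if $\tilde w'=\tilde w\circ p$ for some good $p$. The fibers of $p$ over $i_1,\dots,i_j$ are then single points, because each $c$ occurs in exactly one letter of $\tilde w'$. So $f_p$ sends the monomial $\tilde w$ to $\tilde w'$. Since $\mu$ is increasing, comparison at the first differing entry shows that $f_p$ sends each larger monomial to a combination of monomials larger than $\tilde w'$. Thus it carries an element with initial term $c\tilde w$ to one with initial term $c\tilde w'$.

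We claim that every infinite sequence of words has an infinite subsequence in which each word is $\preceq$ all later ones. First pass to a subsequence in which the set of letters used is constant, and the number of occurrences of each letter is constant modulo $\ell$. Underline the first occurrence of each letter. By Higman's lemma \cite{Hig} we may assume that each underlined word is a subword of all later ones. Given such an embedding $\mu$ of $\tilde w$ in $\tilde w'$, put $p(\mu(i))=i$, and send every other position to the first occurrence of its letter in $\tilde w$. This $p$ is good, which proves the claim.

Suppose now that $X^1\subsetneq X^2\subsetneq\cdots$ are submodules. For each $t$ there is a term $c_t\tilde w_t$ which is initial for an element of $X^{t+1}$ but for no element of $X^t$. Pass to a subsequence as in the claim. As $k$ is Noetherian, some $c_t$ lies in the ideal generated by the earlier $c_u$ of the subsequence. But for each earlier $u$, the term $c_u\tilde w_t$ is initial for an element of $X^{u+1}\subseteq X^t$. This is a contradiction. $\square$

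\begin{theorem}\label{noeth}
Let $R$ have stable rank at most $r$, and let $V$ be generated in degrees $\le d$ with $V_{d+1}$ $k$-finite. Then $V_n$ is $k$-finite for $n\ge d+r+1$, and for $n\ge d+r$ if $R$ is commutative. Moreover $V_{\ge d+r+1}$ is Noetherian. In particular, every finitely generated, pointwise $k$-finite $VIC(R)$-module is Noetherian.
\end{theorem}

\pf The first statement is Proposition \ref{uniform}. An ascending chain of submodules stabilizes in degrees $\ge s$ by Propositions \ref{tame} and \ref{grobner}. Only finitely many other degrees remain, and they are $k$-finite. $\square$

\begin{corollary}\label{large}
Let $R$ have finite stable rank. Tame modules $X\subseteq X'$ with the same limit are equal in large degrees. A module $V$ as in Theorem \ref{noeth} agrees in large degrees with a torsion-free tame module.
\end{corollary}

\pf By Lemma \ref{normal}, a finitely generated module with zero limit vanishes in large degrees. Apply this to $X'/X$, and to the kernel of the maps $V_n\to V_\infty$ for $n\ge d+r+1$. It follows that in large degrees $V$ is torsion-free and embeds in $\Sigma^sV$. $\square$

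\medskip

Let $GL_{\infty-a}(R)$ denote the subgroup of matrices $1_a\oplus g$ in $GL_\infty(R)$.

\begin{corollary}\label{schur}
For any ring $R$ and any tame $V$, the invariants of $GL_{\infty-a}(R)$ in $V_\infty$ are $k$-finite. Hence the homomorphisms between the limits of two tame modules form a $k$-finite module.
\end{corollary}

\pf A shift of a standard module is a quotient of a finite sum of standard modules. So $\Sigma^aV$ is tame, and hence Noetherian. Every $k$-submodule of the invariants is a subrepresentation of its limit, so the invariants are $k$-finite by \eqref{white}. A homomorphism is determined by the images of finitely many generators, and these images lie in such invariants. $\square$

\subsection{Algebraic parts}

For the rest of Section \ref{vicsect}, $k$ is an algebraically closed field. A module is \emph{algebraic} if it is a subquotient of $T=\underline{S_1}\otimes\dots\otimes\underline{S_j}$, where each $S_i$ is a finite dimensional simple left or right $R\otimes k$-module and $R$ has infinite image in $\End_k(S_i)$. It is \emph{irreducible algebraic} if in addition it is torsion-free with irreducible limit.

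In characteristic zero we can be explicit. Inside $(k^n)^{\otimes a}\otimes((k^n)^*)^{\otimes b}$, the common kernel of the contractions decomposes under the two symmetric groups into copies of $VIC(k)$-modules $V_n(\lambda^+,\lambda^-)$. These are irreducible or zero in each degree \cite[\S3.1]{SS2}. Each finite dimensional simple left module $S$ gives a functor $R^n\mapsto S^n$ from $VIC(R)$ to $VIC(k)$. Let $\lambda$ assign a bipartition to each isomorphism class of such $S$, almost all of them empty, and put
$$L_n(\lambda)=\bigotimes_SV_{n\dim S}(\lambda_S^+,\lambda_S^-).$$

\begin{proposition}\label{alg}
The module $T$ has a finite filtration with irreducible algebraic quotients $L$ such that, for every ideal $I$ of finite index, $L_\infty$ is irreducible under $EL(I)$ and $\End_{EL(I)}(L_\infty)=k$. In characteristic zero, each $L$ agrees in large degrees with some $L(\lambda)$.
\end{proposition}

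\pf First suppose the characteristic is zero. Simple right modules are dual to simple left modules, so $T$ is a tensor product of mixed tensor powers of spaces $S^n$, for distinct left modules $S$. By induction using the contractions, $T$ is filtered by submodules of the $L(\lambda)$.

The image of $R$ spans $\prod_S\End_k(S)$ by the density theorem. So does the image of $I$, since $I\supseteq\ell R$ for some $\ell\ge1$. In characteristic zero an additive subgroup is Zariski dense in its span. Hence $EL_n(I)$ is Zariski dense in $\prod_SSL(S^n)$ for $n\ge2$. Thus for large $n$ the group algebra of $EL_n(I)$ maps onto $\End_k(L_n(\lambda))$, and all the assertions follow.

Now suppose the characteristic is positive. We first show that $T_\infty$ has finite length. It is Noetherian, so we must exclude an infinite strictly descending chain. Such a chain gives submodules $X^0\supsetneq X^1\supsetneq\cdots$ of $T$ with torsion-free quotients.

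Restrict to the category $FI$ of coordinate inclusions, over which $T$ is finitely generated. Finitely generated $FI$-modules are Noetherian and have eventually polynomial dimension \cite[Theorems A and B]{CEFN}. The right exact functor $\Delta X=\operatorname{coker}(X\to\Sigma X)$ preserves finite generation and takes the finite difference of this polynomial. After dropping finitely many $X^i$, the largest degree $e$ among the polynomials of the $X^i/X^{i+1}$ occurs infinitely often. Then $\Delta^e(X^0/X^i)$ has eventually constant dimension $c_i$, with $c_i\to\infty$. Its limit is finite dimensional, so some transposition acts trivially on it, and hence the whole infinite symmetric group does. So $c_i$ is at most the number of generators of $\Delta^eX^0$, which is a contradiction.

A composition series of $T_\infty$ now gives the filtration, by \eqref{white}. Each $L_\infty$ has only scalar $GL_\infty(R)$-endomorphisms, by Corollary \ref{schur}. It remains to show that $EL(I)$ and $EL(R)$ have the same invariant subspaces in $T_\infty$ and in $T_\infty\oplus T_\infty$. The second case handles endomorphisms, through their graphs.

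Let $\rho$ be the ring map from $R$ to the product of matrix algebras given by the $S_i$. The action of a matrix $E_{pq}(a)$ on $T_n$ is polynomial in $\rho(a)$. So it suffices to show that $\rho(I)$ is dense in the Zariski closure $Z$ of $\rho(R)$. (For this use of algebraic rings compare \cite{Rap}.) The closure of $\rho(I)$ has finite index in $Z$, so we only need $Z$ to be connected.

The identity component $Z^0$ of $(Z,+)$ is an ideal of finite index in the ring $Z$. Its projection to the $i$th matrix algebra is nonzero, as $R$ has infinite image there. This projection spans an ideal, and so spans the whole matrix algebra. Every matrix algebra has a multilinear polynomial with integer coefficients whose values are scalar and not all zero \cite{Raz}. Evaluating it on $Z^0$ gives an element of $Z^0$ with invertible $i$th component. Since $Z^0$ is irreducible, it contains an element $u$ all of whose components are invertible. Then $uZ\subseteq Z^0$ is closed and of full dimension. So $Z\cong uZ=Z^0$ is connected. $\square$

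\subsection{Finite type parts}

In this subsection $k$ has characteristic zero and $R$ is a finite ring. For a finite right $R$-module $C$, let $\Omega_n(C)$ be the set of surjections $R^n\to C$. Precomposition with $B$ makes $k[\Omega(C)]$ a $VIC(R)$-module, with a commuting action of $\Aut(C)$. Let $Q_n(C)$ be the common kernel of the maps $k[\Omega_n(C)]\to k[\Omega_n(D)]$ induced by the proper quotients $D$ of $C$. For an irreducible representation $\pi$ of $\Aut(C)$ put
$$W_n(C,\pi)=\Hom_{\Aut(C)}(\pi,Q_n(C)),\qquad P_n(C,\pi)=\Hom_{\Aut(C)}(\pi,k[\Omega_n(C)]).$$
This construction is modeled on the eta correspondence of Gurevich and Howe for finite fields \cite{GH}. The same labels, and a similar calculus of relations, occur in Knop's interpolation categories \cite{Knop}.

\begin{proposition}\label{labels} Take the labels $(C,\pi)$ up to isomorphism.
\begin{enumerate}
\item For every $n$, the nonzero $W_n(C,\pi)$ list each irreducible representation of $GL_n(R)$ exactly once.
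\item Given finitely many labels, for $n\gg0$ the corresponding $W_n(C,\pi)$ are nonzero, and remain irreducible and distinct on $EL_n(R)$.
\item If $M$ is a finitely generated $VIC(R)$-module, only finitely many labels occur in the $M_n$, and their multiplicities are constant for $n\gg0$.
\end{enumerate}
\end{proposition}

\pf A surjection $R^n\to C$ is the direct sum of a projective cover and a zero map. So by Krull--Schmidt, $G=GL_n(R)$ has at most one orbit on $\Omega_n(C)$. Hence the orbit of $(\alpha,\alpha')\in\Omega_n(C)\times\Omega_n(C')$ is determined by its image in $C\times C'$. By Goursat's lemma this image is the fiber product of surjections $p:C\to D$ and $p':C'\to D$. By triangularity with respect to inclusion of images, the $G$-maps $k[\Omega_n(C)]\to k[\Omega_n(C')]$ are spanned by the maps
$$(p'_*)^\top p_*:\ [\alpha]\longmapsto\sum_{p'\alpha'=p\alpha}[\alpha'].$$
If $p$ is not an isomorphism, this map kills $Q_n(C)$. If $p'$ is not, it lands in $Q_n(C')^\perp$, which is a complement to $Q_n(C')$ because everything is defined over $\mathbb Q$. So $\Hom_G(Q_n(C),Q_n(C'))$ is spanned by the isomorphisms $C\to C'$. It follows that the nonzero $W_n(C,\pi)$ are irreducible and distinct.

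The quotient $k[\Omega_n(C)]/Q_n(C)$ embeds in the sum of the $k[\Omega_n(D)]$ over the proper quotients $D$. By induction, its constituents have labels $(D,\sigma)$ with $D$ a proper quotient of $C$. The choice $C=R^n$ gives the regular representation, so the list in part 1 is complete.

The group $\Aut(C)$ acts freely on $\Omega_n(C)$, so
\begin{equation}\label{dimP}
\dim P_n(C,\pi)=\frac{\dim\pi}{|\Aut(C)|}\sum_{D\subseteq C}\mu(D,C)\,|D|^n,
\end{equation}
where $\mu$ is the M\"obius function of the lattice of submodules. The codimension of $Q_n(C)$ is $O((|C|/2)^n)$, so $W_n(C,\pi)\ne0$ for $n\gg0$. Next, $GL_n(R)=EL_n(R)GL_1(R)$ for a finite ring. If a module is generated by $n-1$ elements, some surjection from $R^n$ onto it is fixed by $GL_1(R)$. So for $n\gg0$ the group $EL_n(R)$ has the same orbits as $G$ above, and the same argument gives part 2.

For part 3, note that $M$ is a subquotient of a finite sum of modules $F(0,a,a)$, and so is tame. The Fourier transform identifies the permutation representation on $R^n$ with the one on its character group $\Hom_R(R^n,\Hom_\Z(R,\mathbb Q/\Z))$. Hence, as representations,
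$$F(0,a,a)_n\cong k[\Hom_R(R^n,C_0)]=\bigoplus_{C\subseteq C_0}k[\Omega_n(C)]$$
for a finite module $C_0$ independent of $n$. So only finitely many labels occur.

The module $k[\Omega(C)]$ is a subquotient of some $F(0,0,b)$. So $P(C,\pi^*)\otimes M$ is tame, and is finitely generated by Proposition \ref{grobner}. The maps between its spaces of $GL_n(R)$-coinvariants are therefore eventually onto. Thus their dimension, which equals $\dim\Hom_G(P_n(C,\pi),M_n)$, is eventually constant.

Now induct on $|C|$, treating all $M$ at once. We have seen that $P_n(C,\pi)$ is the sum of $W_n(C,\pi)$ and constituents $W_n(D,\sigma)$ with $|D|<|C|$. By induction these have eventually constant multiplicities in both $P_n(C,\pi)$ and $M_n$. Subtracting their contribution shows that $W_n(C,\pi)$ has eventually constant multiplicity in $M_n$. $\square$

\medskip

For a general ring $R$ and a finite right module $C$ we define $W_n(C,\pi)$ by the same formula. It is pulled back from any finite quotient of $R$ which acts on $C$.

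\subsection{The structure of $VIC(R)$-modules}

\begin{theorem}\label{main}
Let $R$ have finite stable rank and let $k$ be an algebraically closed field. Let $V$ be generated in degrees $\le d$, with $V_{d+1}$ finite dimensional.
\begin{enumerate}
\item There are an ideal $I$ of finite index and a filtration $V\supseteq V^1\supseteq\dots\supseteq V^t=0$, with $V^1=V_{\ge N}$ for some $N$, such that $V^i/V^{i+1}\cong L^i\otimes M^i$. Here $L^i$ is irreducible algebraic and $M^i$ is a finitely generated $VIC(R/I)$-module.
\item In characteristic zero each $L^i$ can be taken of the form $L(\lambda)$. There are integers $c_{\lambda,C,\pi}\ge0$, almost all zero, such that
$$[V_n]=\sum c_{\lambda,C,\pi}\,[L_n(\lambda)\otimes W_n(C,\pi)]\qquad(n\gg0)$$
in the Grothendieck group of $GL_n(R)$. The representations which occur on the right are irreducible and distinct for $n\gg0$.
\end{enumerate}
\end{theorem}

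\pf We argue in four steps.

\head{Step 1: Reduce to standard modules.} We are free to truncate finitely many times, since a truncation of $L\otimes M$ is $L\otimes M_{\ge N}$. By Corollary \ref{large} we may therefore assume $V$ is tame. We can concatenate filtrations and intersect ideals, so we may assume $V$ is a subquotient of a standard module.

\head{Step 2: Separate the factors.} Filter each linear factor using a composition series of its $R\otimes k$-module. Group the simple factors on which $R$ has finite image together with the permutation factor. This filters the standard module by modules $T\otimes F$, where $T$ is as in Proposition \ref{alg} and $F$ is a standard module over a finite quotient $R/I$. That proposition refines this to a filtration by modules $L\otimes F$. So we may assume $V=X'/X''$ with $X''\subseteq X'\subseteq L\otimes F$.

\head{Step 3: Find the submodules of $L\otimes F$.} The group $EL(I)$ acts trivially on $F_\infty$, and irreducibly with scalar endomorphisms on $L_\infty$. So $X'_\infty=L_\infty\otimes F'_\infty$ for a unique subspace $F'_\infty\subseteq F_\infty$, which must be stable under $EL(R)$. The map $EL(R)\to EL(R/I)$ is onto. So by \eqref{white} for the ring $R/I$, the spaces $F'_n=F_n\cap F'_\infty$ form a $VIC(R/I)$-submodule. It is finitely generated by Proposition \ref{grobner}.

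Since $L$ and $F$ are torsion-free, we have $X'\subseteq L\otimes F'$, with equality in large degrees by Corollary \ref{large}. Define $F''\subseteq F'$ from $X''$ in the same way. Then $V$ agrees in large degrees with $L\otimes(F'/F'')$. This proves part 1.

\head{Step 4: Count multiplicities.} In characteristic zero, Proposition \ref{alg} lets us take $L^i=L(\lambda^i)$. Part 3 of Proposition \ref{labels}, applied to each $M^i$, gives the formula. For large $n$, the finitely many $L_n(\lambda)$ involved are irreducible and distinct on $EL_n(I)$, by Zariski density. That group acts trivially on the $W_n(C,\pi)$, which are irreducible and distinct on $EL_n(R)$. So the tensor products are irreducible and distinct. $\square$

\medskip

For $R=\Z$ and $k=\C$ the $V_n$ are semisimple \cite[\S2.1]{Har}, so part 2 describes a direct sum decomposition. We also obtain the form of the Hilbert series predicted in \cite{Har}.

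\begin{corollary}
In characteristic zero there are finitely many polynomials $p_j\in\mathbb Q[x]$ such that $\dim V_n=\sum_{j\ge1}p_j(n)\,j^n$ for $n\gg0$.
\end{corollary}

\pf For large $n$, $\dim L_n(\lambda)$ is a polynomial by Weyl's formula. By the end of the proof of Proposition \ref{labels}, $\dim W_n(C,\pi)$ is eventually a fixed integer combination of the numbers \eqref{dimP}. $\square$

\subsection{Sharpness of the hypotheses}

\subsubsection*{The degree $d+1$}

The module $V_n=k[\Hom_{VIC(\Z)}(\Z^d,\Z^n)/GL_d(\Z)]$ is generated by its one dimensional term $V_d$. All of its higher terms are infinite dimensional.

\subsubsection*{The degree $d+r$}

Let $r\ge d+2$, and let $R$ be the ring of continuous complex functions on $S^{2r-1}$. It has stable rank $r$ \cite{Vas}. Let $V_n$ have as basis the homotopy classes of morphisms $R^d\to R^n$. This module is generated in degree $d$. For $n\ge d$ its basis is $\pi_{2r-1}(U(n)/U(n-d))$. This Stiefel manifold is rationally the product of the spheres $S^{2j-1}$ with $n-d<j\le n$. So the basis is infinite exactly when $r\le n\le d+r-1$. Thus $V_{d+1}$ is finite dimensional and $V_{d+r-1}$ is not.

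\subsubsection*{Finite stable rank}

Let $R$ be the ring of continuous complex functions on $\bigsqcup_{j\ge1}S^{2j-1}$. For a morphism $f=(v,\phi):R\to R^n$, let $\delta(f)\in\Z/2$ be the parity of the degree of $v:S^{2n-1}\to\C^n\setminus0$. Both values occur.

Let $h=(A,B):R^n\to R^{n'}$. The homotopy class of $Av$ on $S^{2n'-1}$ is the sum of the two classes obtained by freezing $v$ or $A$ at a base point. If $n'>n$, the second of these has degree zero. Hence $\delta(hf)=\delta(h\iota)+\delta(f)$ if $n'=n$, and $\delta(hf)=\delta(h\iota)$ if $n'>n$.

So the spaces $V_n=k[\Z/2]$, for $n\ge1$, form a quotient of the free module on one generator of degree $1$. In every degree, $[0]-[1]$ is killed by all morphisms to higher degrees. Therefore $V$ is not Noetherian. It also has no filtration as in Theorem \ref{main}, since such a filtration would make it torsion-free in large degrees.

\section{Applications and extensions}\label{applications}

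\subsection{Infinite rank superrigidity over any ring}

Following \cite{Har}, a representation $X$ of $GL_\infty(R)$ is \emph{admissible} if the invariants $X^{GL_{\infty-a}(R)}$ are $k$-finite for all $a$ and generate $X$ for some $a$. The obstruction in the last example was torsion, and it disappears in the limit.

\begin{theorem}\label{inf}
Let $R$ be any ring and $k$ any commutative Noetherian ring. Suppose $X$ is generated by $X^{GL_{\infty-d}(R)}$, and $X^{GL_{\infty-(d+1)}(R)}$ is $k$-finite. Then $X$ is the limit of a tame module, and so is admissible and Noetherian. If $k$ is an algebraically closed field, $X$ has a finite filtration with quotients $L_\infty\otimes M_\infty$, where $L$ and $M$ are as in Theorem \ref{main}.
\end{theorem}

\pf The modules $X^{GL_{\infty-n}(R)}$ form a torsion-free $VIC(R)$-module, in which $f$ acts by any $g$ with $\iota f=g\iota$. Let $V$ be the submodule generated by the degree $d$ term, so that $V_\infty=X$.

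In Proposition \ref{uniform}, stable rank was used to create zero rows in $A$. Here we get two zero rows by pushing a pair from degree $n$ to degree $n+2$. This does not change its annihilator in $\Lambda$, because $V$ is torsion-free. So all pairs $(E_{ij},x)$ are finite. By case 2 of Lemma \ref{ulu}, $V_m$ embeds in the span of $U^+U^-U^+\iota_*V_d$ inside $V_{d+m}$. Hence every $V_m$ is $k$-finite.

Replacing $V$ by the submodule generated by $V_{d+2}$, we may assume $d\ge3$. The same two zero rows then give part 2 of Proposition \ref{uniform} for all $n\ge d$. So the map \eqref{cover} is defined with $s=d$. Its source is tame, and its image contains the copy of $V$ in $\Sigma^dV$, again by Lemma \ref{ulu}. Thus $V$ is tame.

Now apply Proposition \ref{grobner} and Corollary \ref{schur}. The filtration comes from Steps 2 and 3 of the proof of Theorem \ref{main}, which use stable rank only to pass from limits to large degrees. $\square$

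\medskip

In characteristic zero the different parts decouple without any filtration. Let $\Adm$ be the category of admissible representations. Let $\Adm_0$ be the full subcategory on which elementary matrices act locally unipotently. For a prime $p$, let $\Adm_p$ be the full subcategory on which $EL(I)$ acts trivially for some ideal $I$ of $p$-power index.

\begin{theorem}
Let $R$ be any ring and let $k$ be algebraically closed of characteristic zero. Then objects of $\Adm$ have finite length, and the tensor product gives an equivalence
$$\Adm_0\boxtimes\Adm_2\boxtimes\Adm_3\boxtimes\Adm_5\boxtimes\cdots\ \simeq\ \Adm,$$
where the left side is the union of the Deligne products over finite sets of primes.
\end{theorem}

\pf By Theorem \ref{inf} and Corollary \ref{schur}, $\Adm$ consists of the limits of tame modules. So it is closed under subquotients and tensor products, and its $\Hom$ spaces are finite dimensional. In Theorem \ref{inf} the lengths of the $M_n$ are bounded, by Proposition \ref{labels}. So $M_\infty$ has finite length, and by Step 3 above so does $L_\infty\otimes M_\infty$.

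Let $q$ be $0$ or a prime, and let $X,X'\in\Adm_q$. Let $Y,Y'$ be tensor products of objects of the $\Adm_p$ for primes $p\ne q$. Then $H=EL(\ell R)$ acts trivially on $Y$ and $Y'$, for some product $\ell$ of powers of those primes. On objects of $\Adm_q$, each $E_{ij}(a)$ is locally a polynomial in $E_{ij}(a)^\ell$. So $H$ has the same invariant subspaces and homomorphisms there as $GL_\infty(R)$. Restricting first to $H$, we find that
$$\Hom(X\otimes Y,X'\otimes Y')=\Hom(X,X')\otimes\Hom(Y,Y'),$$
and that $X\otimes Y$ is simple when $X$ and $Y$ are. By induction the same holds for any number of factors.

The functor from the Deligne product is exact \cite[\S1.11]{EGNO}. That product is a union of module categories over tensor products of finite dimensional algebras. So each of its objects is both a kernel and a cokernel of a map between finite sums of external products, and its simple objects are external products of simple objects. Hence our functor is fully faithful and preserves simple objects. By induction on length, its essential image is closed under subquotients.

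It remains to show that every admissible representation is a subquotient of a tensor product of objects of the $\Adm_q$. By \eqref{cover} and symmetry it suffices to treat $\cA_\infty$. Keep the notation of Proposition \ref{tame}, and let $\ell$ kill $R/I$. For $v\in R^m$ let $u(v)$ be the unique $\ell$th root of $[v]^\ell$ in $1+\fa_m$. Both $u$ and $v\mapsto[v]u(v)^{-1}$ are natural homomorphisms, and the second is trivial on $I^{\oplus m}$. So $\cA$ is a quotient of $\cA^u\otimes F(I,1,0)$, where $\cA^u\subseteq\cA$ is spanned by the $u(v)$.

The factor $F(I,1,0)$ is a tensor product over primes, by the Chinese remainder theorem. In $\cA^u_m$ the elements $u(v)-1$ generate a nilpotent ideal $\mathfrak m$, and $\mathfrak m^j/\mathfrak m^{j+1}$ is a quotient of $(R^m\otimes_\Z k)^{\otimes j}$. Elementary matrices act unipotently on these spaces, so $\cA^u_\infty\in\Adm_0$. $\square$

\subsection{$VIC(\Z)$-modules over Noetherian rings}

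For a bipartition $\lambda$, let $L_\Z(\lambda)$ be the lattice of integral tensors in the $VIC(\Z)$-module $L(\lambda)$ over $\mathbb Q$.

\begin{theorem}
Let $k$ be any commutative Noetherian ring. Let $V$ be a $VIC(\Z)$-module generated in degrees $\le d$, with $V_{d+1}$ $k$-finite. Then some $V_{\ge N}$ has a finite filtration with quotients $L_\Z(\lambda^i)\otimes_\Z M^i$, where the $M^i$ are finitely generated $VIC(\Z/\ell\Z)$-modules over $k$ for some $\ell\ge1$.
\end{theorem}

\pf Over a field $K$, Steps 1--3 of the proof of Theorem \ref{main} apply without algebraic closedness, because the only simple $\Z\otimes K$-module is $K$. In positive characteristic $\Z$ has finite image there, so $T$ is the trivial module. In characteristic zero the $L(\lambda)$ are defined over $\mathbb Q$ and absolutely irreducible.

In general we may assume by Corollary \ref{large} that $V$ is Noetherian, torsion-free, and nonzero. By Noetherian induction it suffices to find one nonzero submodule of the required form. Choose a nonzero element of some $V_n$ whose annihilator $\mathfrak p\subset k$ is maximal among all such annihilators. Then $\mathfrak p$ is prime, and the submodule $V'$ generated by this element embeds in $V'\otimes_kK$, where $K$ is the fraction field of $k/\mathfrak p$.

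By the field case, $V'\otimes_kK$ has a nonzero submodule $L_\Z(\lambda)\otimes_\Z M$. Let $M'\subseteq M$ be the $VIC(\Z/\ell\Z)$-module over $k$ generated by a finite generating set of $M$. The lattice $L_\Z(\lambda)$ is pointwise a direct summand of the integral tensors. So $L_\Z(\lambda)\otimes_\Z M'$ is tame, and hence finitely generated. Clearing denominators embeds it in $V'$. $\square$

\section{Questions and future directions}\label{future}

\subsubsection*{Degree bounds}

Apart from the range in Theorem \ref{noeth}, our results are not effective. Can one bound the degree at which Theorem \ref{main} takes hold, in terms of a presentation of $V$? For noncommutative $R$ we also do not know whether $V_{d+r}$ must be $k$-finite.

\subsubsection*{Modular multiplicities}

In positive characteristic we obtain the filtration, but no multiplicity statement. Is there an analog of Proposition \ref{labels} when the characteristic of $k$ is positive and prime to $|R|$?

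\subsubsection*{Symplectic groups}

Lemma \ref{key} makes no reference to $GL_n$. It would be interesting to find symplectic versions of Lemmas \ref{ulu} and \ref{transverse}, where the groups $U^\pm$ are no longer abelian.

\end{document}
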